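\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}

\title[Integer symplectic matrices in boxes]{A uniform asymptotic formula for integer symplectic matrices in boxes}
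\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the integer symplectic matrices in a box asymptotically, with a power saving that does not depend on the position of the box. This gives the optimal uniform upper bound, including its leading constant.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an integer $m\ge1$ and put $d=m(m+1)$. We write $G=\Sp_m(\R)$ for the group of real $2m\times 2m$ matrices $U$ with
\[
U^t\Omega\, U=\Omega,\qquad \Omega=\begin{pmatrix}0&I_m\\-I_m&0\end{pmatrix},
\]
and $\Gamma=\Sp_m(\Z)$ for its subgroup of integer matrices. A \emph{box} $\B$ is a set of real $2m\times2m$ matrices obtained by confining each entry to a compact interval, and $N_m(\B)=\#(\Gamma\cap\B)$. With $|\cdot|$ denoting the largest absolute value of an entry, the cube with centre $\K$ and side $2T$ is
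\[
\B_\K(T)=\{M:|M-\K|\le T\}.
\]
Implied constants may depend on $m$, and on $\ve>0$ when it appears. They never depend on $\K$.

Wurzinger \cite[Theorem~1.1]{W} recently proved that
\begin{equation}\label{eq:W}
N_m(\B_\K(T))\ll T^{d+\ve}
\end{equation}
for all $\K$ and $T\ge1$. We replace this bound by an asymptotic formula. For $m\times m$ matrices $S,C,S'$, with $S$ and $S'$ symmetric, let
\[
X(S,C,S')=\begin{pmatrix}C&CS'\\SC&SCS'\end{pmatrix}.
\]
The main term is given by the measure
\begin{equation}\label{eq:sigma}
\sigma(\B)=\frac1{\zeta(2)\zeta(4)\cdots\zeta(2m)}\int_{X(S,C,S')\in\B}|\det C|\,dS\,dC\,dS',
\end{equation}
where $dS=\prod_{i\le j}dS_{ij}$. We set $a_m=\sigma(\B_{\mathbf 0}(1))$, a positive real number.

\begin{theorem}\label{thm:main}
Let $\delta=1/11$ if $m\ge2$ and $\delta=1/17$ if $m=1$. For $T\ge1$ and every box $\B$ whose sides have length at most $2T$,
\[
N_m(\B)=\sigma(\B)+O(T^{m(m+1)-\delta}).
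\]
Furthermore, for every $\K$,
\begin{equation}\label{eq:mainterm}
\sigma(\B_\K(T))\le\sigma(\B_{\mathbf 0}(T))=a_mT^{d},\qquad
\sigma(\B_\K(T))\ll T^{d}\Big(1+\frac{|\K|}{T}\Big)^{-(2m-1)}.
\end{equation}
\end{theorem}

Thus the factor $T^\ve$ in \eqref{eq:W} can be removed, and to first order no cube contains more matrices than the centred one.

\begin{corollary}\label{cor:max}
For $T\ge1$,
\[
\max_{\K}N_m(\B_\K(T))=a_mT^{m(m+1)}+O(T^{m(m+1)-\delta}).
\]
\end{corollary}

When the centre is very far from the origin, the following bound gives a larger saving.

\begin{theorem}\label{thm:far}
Let $T\ge2$ and $R=1+|\K|/T$. Then
\[
N_m(\B_\K(T))\ll
\begin{cases}
\big(T^{m(m+1)}R^{-(m-1)}+T^{m^2+1}\big)(\log T)^m&\text{if }m\ge2,\\[2pt]
T^{2+\ve}R^{-1/4}+T^{1+\ve}&\text{if }m=1.
\end{cases}
\]
\end{theorem}

The exponent and the constant in Corollary~\ref{cor:max} are exact, but we do not determine the optimal error term. No $\delta>1$ is possible in Theorem~\ref{thm:main}, because $N_m(\B_{\mathbf 0}(T))$ is constant between consecutive integers $T$. For $|\K|\ll T$ our proof allows any $\delta<1/4$. The exponent $m^2+1$ in Theorem~\ref{thm:far} is within $1$ of the truth, since there are arbitrarily distant cubes containing $\gg T^{m^2}$ matrices (see Section~\ref{sec:far}).

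For centred cubes, $N_m(\B_{\mathbf 0}(T))\sim a_mT^d$ is a case of a theorem of Maucourant \cite{Mau}, as explained in \cite[\S5]{W}. The measure $\sigma$ is an explicit instance of the limits of dilated Haar measures that he studies. Gorodnik and Nevo \cite{GN} obtain power savings for well-rounded families of domains. Their saving is divided by roughly $\dim G$, and is of order $1/m$ for centred cubes. As observed in \cite{W}, well-roundedness also deteriorates as $|\K|/T$ grows.

When $m=1$ we have $\Gamma=\SL_2(\Z)$. Here \eqref{eq:sigma} gives $a_1=96/\pi^2$, in agreement with Krieg's exact formula \cite{Kr}. Shparlinski \cite{Sh} proved the uniform bound $O(T^{n^2-n}\log T)$ for $n\times n$ integer matrices of given determinant in a cube, which includes $N_1(\B_\K(T))\ll T^2\log T$.

\subsection*{Proof strategy}
We treat distant and nearby boxes by different methods.

For distant boxes we follow \cite{W} in sorting the matrices by the lattice $\Lambda$ that their first $m$ columns generate. From that paper we also take the use of the sublattice spanned by the short vectors, the translation argument of Lemma~\ref{lem:translate}, and the appeal to Franke--Manin--Tschinkel \cite{FMT}. The new step is Proposition~\ref{prop:fibre}. It shows that, up to logarithms, $\Lambda$ accounts for no more matrices than it has $m$-tuples of short vectors. The last $m$ columns can therefore be forgotten, and we are left to count isotropic tuples. A large first column forces the other $m-1$ vectors into a thin slab, and this gives the factor $R^{-(m-1)}$. For $m=1$ we instead slice by rational hyperplanes, as Bourgain and Rudnick \cite{BR} do for spherical caps.

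For boxes with $R$ below a small power of $T$ we use matrix coefficients, in the manner of \cite{DRS,EM,GN}. Rather than smoothing equally in all directions of $G$, we decompose the box according to the distances from its faces and smooth each piece only as its shape requires. This is why $\delta$ does not tend to zero with $m$. The inequality $\sigma(\B_\K(T))\le\sigma(\B_{\mathbf 0}(T))$ comes from two applications of the Brunn--Minkowski inequality, each as in Anderson's theorem \cite{An}.

\section{Preliminaries}

Theorem~\ref{thm:main} is trivial for bounded $T$ once \eqref{eq:mainterm} is known, so we assume $T\ge2$ from now on. The Euclidean norm is written $\|\cdot\|$.

\subsection{Geometry of numbers}
We use two standard facts about a Euclidean lattice $L$ of rank $s$; see \cite{Ca}. First,
\begin{equation}\label{eq:count}
\#\{\x\in L:\|\x\|\le Z\}\asymp Z^s/\det L
\quad\text{if all successive minima of $L$ are $O(Z)$.}
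\end{equation}
Secondly, if $\z$ is a shortest nonzero vector of $L$, then all successive minima of the dual lattice $L^*$ are $O(1/\|\z\|)$.

A lattice $\Lambda\subseteq\Z^{2m}$ is \emph{primitive} if it contains every integer vector in its real span. By the lattice \emph{spanned} by a set of integer vectors we always mean the smallest primitive lattice containing them. Put $H=2\sqrt{2m}\,T$, the diameter of the range of one column in $\B_\K(T)$. Call $\x$ \emph{short} if $\|\x\|\le H$, and let $\nu(\Lambda)\ge1$ be the number of short vectors in $\Lambda$. Taking differences shows that a set of diameter at most $H$ meets each coset of $\Lambda$ in at most $\nu(\Lambda)$ points. Hence a set of diameter $O(H)$ contains $O(\nu(\Lambda))$ points of $\Lambda$.

\subsection{Symplectic geometry}\label{sec:symp}
Let $\omega(\x,\y)=\x^t\Omega\,\y$. A tuple, lattice or subspace is \emph{isotropic} if $\omega$ vanishes on every pair of its vectors. An isotropic subspace of dimension $m$ is \emph{Lagrangian}.

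If $U=(A\ \ B)\in\Gamma$, with $A$ and $B$ of size $2m\times m$, then the columns of $A$ are a $\Z$-basis of a primitive isotropic lattice. If also $U'=(A\ \ B')\in\Gamma$, then $U^{-1}U'$ is symplectic and fixes the first $m$ basis vectors. Therefore
\begin{equation}\label{eq:complete}
B'-B=AS\quad\text{for a symmetric integer matrix }S.
\end{equation}

Let $\mathcal W$ be the finite group of signed permutation matrices in $\Gamma$. It permutes the $2m$ coordinates transitively, and multiplication by its elements on either side maps boxes to boxes. Every Lagrangian is transverse to some coordinate Lagrangian. By compactness there is thus a constant $c_0$ such that every Lagrangian is the column space of $w\binom{I_m}{S}$ for some $w\in\mathcal W$ and some symmetric $S$ with $|S|\le c_0$.

\subsection{Rational and integral points}
Franke, Manin and Tschinkel \cite{FMT} proved that a generalised flag variety over $\Q$ of Picard rank $t$ has $O(Z(\log Z)^{t-1})$ rational points of anticanonical height at most $Z\ge2$. The Grassmannian of isotropic $s$-spaces in $\Q^{2n}$ has Picard rank one, and its anticanonical bundle is $\mathcal O(2n-s+1)$ in the Pl\"ucker embedding. So for $1\le s\le n$ and $Z\ge1$,
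\begin{equation}\label{eq:FMT}
\#\{\Sigma\subset\Z^{2n}\text{ primitive isotropic}:\rank\Sigma=s,\ \det\Sigma\le Z\}\ll_n Z^{2n-s+1}.
\end{equation}

For $m=1$ we need a theorem of Browning and Gorodnik.

\begin{lemma}[{\cite[Theorem~1.11]{BG}}]\label{lem:BG}
Let $q\in\Z[x_1,x_2,x_3]$ be quadratic and irreducible over $\Q$, with quadratic part of rank at least $2$. Then $q$ has $O(Z^{1+\ve})$ integer zeros with $|\x|\le Z$, uniformly in $q$ and $Z\ge1$.
\end{lemma}

\subsection{Haar measure and matrix coefficients}
The elements of $G$ with invertible upper left block are
\begin{equation}\label{eq:cell}
\begin{pmatrix}I_m&0\\S&I_m\end{pmatrix}
\begin{pmatrix}C&0\\0&C^{-t}\end{pmatrix}
\begin{pmatrix}I_m&S'\\0&I_m\end{pmatrix}
=X(S,C,S')+\begin{pmatrix}0&0\\0&C^{-t}\end{pmatrix}.
\end{equation}
In these coordinates $|\det C|\,dS\,dC\,dS'$ is the Haar measure attached to a Chevalley basis, for which $G/\Gamma$ has volume $\zeta(2)\zeta(4)\cdots\zeta(2m)$ by \cite{La}. Let $\mu$ be the quotient of this measure by that volume. Thus $G/\Gamma$ is a probability space.

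We also use the Cartan coordinates
\[
U=k\diag(e^{t_1},\dots,e^{t_m},e^{-t_1},\dots,e^{-t_m})\,k',
\]
where $t_1\ge\dots\ge t_m\ge0$ and $k,k'$ lie in the connected compact group of orthogonal matrices in $G$. In these, $\mu$ is a constant multiple of
\begin{equation}\label{eq:cartan}
\prod_{i<j}\sinh(t_i-t_j)\sinh(t_i+t_j)\prod_i\sinh(2t_i)\,dt\,dk\,dk'.
\end{equation}

Let $\pi$ be the representation of $G$ on the functions of mean zero in $L^2(G/\Gamma)$. The next statement is well known.

\begin{lemma}\label{lem:Lp}
If $p>2m$, then $\|\langle\pi(\cdot)u,v\rangle\|_{L^p(G)}\ll_p\|u\|_2\|v\|_2$ for all $u,v$.
\end{lemma}

\begin{proof}
For $m\ge2$, Oh \cite[Theorem~1.1]{Oh} bounds the coefficients of vectors that are finite under the compact group by $O_{u,v}(e^{-(1-\ve)(t_1+\dots+t_m)})$. By \eqref{eq:cartan} these coefficients lie in $L^p$ for every $p>2m$, so $\pi^{\otimes m}$ is tempered by \cite{CHH}. For $m=1$, the representation $\pi$ is tempered because the modular group has no exceptional eigenvalues \cite{Iw}. The Kunze--Stein inequality \cite{Co} bounds the $L^q$ norm of any coefficient of a tempered representation, for $q>2$, by a constant times the product of the norms of the vectors. Apply this to $u^{\otimes m}$ and $v^{\otimes m}$ with $q=p/m$.
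\end{proof}

\section{Counting bases and isotropic tuples}

\subsection{Counting bases of a lattice}
We begin by showing that one spanning tuple produces many others nearby.

\begin{lemma}\label{lem:thicken}
Let $\Sigma\subseteq\Lambda$ be primitive lattices with $\rank\Lambda=\rank\Sigma+r$. Suppose that $\Lambda$ is spanned by $\Sigma$ and $\x_1,\dots,\x_r$. Then at least $2^{-r}\nu(\Lambda)^r$ tuples $(\x_1',\dots,\x_r')\in\Lambda^r$ with $\|\x_i'-\x_i\|\le H$ have the same property.

Consequently, if $\Sigma\subseteq\Lambda_0$ are primitive and $\E_1,\dots,\E_r$ have diameter $O(H)$, then
\begin{equation}\label{eq:thicken}
\sum_\Lambda\nu(\Lambda)^r\ll\nu(\Lambda_0)^r,
\end{equation}
the sum being over the $\Lambda\subseteq\Lambda_0$ of rank $\rank\Sigma+r$ that are spanned by $\Sigma$ and some integer vectors $\x_i\in\E_i$.
\end{lemma}

\begin{proof}
We replace the vectors one at a time. At step $i$, the vector $\x_i$ lies outside the real span of $\Sigma$ and the other $r-1$ current vectors. For each short $\z\in\Lambda$, at least one of $\x_i\pm\z$ also lies outside it. This gives at least $\nu(\Lambda)/2$ choices for $\x_i'$.

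For \eqref{eq:thicken}, note that the new tuple determines $\Lambda$, and that the $H$-neighbourhood of each $\E_i$ contains $O(\nu(\Lambda_0))$ points of $\Lambda_0$.
\end{proof}

The sum over the dual lattice in the next proof resembles the one in Katznelson's count of singular matrices \cite{Ka}.

\begin{lemma}\label{lem:corank}
Let $\Lambda$ be primitive of rank $n\ge2$, let $\z$ be a shortest nonzero vector of $\Lambda$, and let $\E_1,\dots,\E_{n-1}$ have diameter at most $H$. Let $\mathcal L$ be the set of lattices $\Lambda'\subset\Lambda$ of rank $n-1$ that are spanned by integer vectors $\x_i\in\E_i$ and do not contain $\z$. Then
\[
\sum_{\Lambda'\in\mathcal L}\nu(\Lambda')^n\ll\nu(\Lambda)^{n-1}\log T.
\]
\end{lemma}

\begin{proof}
For $\Lambda'\in\mathcal L$, let $\Sigma$ be spanned by the short vectors of $\Lambda'$, and let $s=\rank\Sigma$. Then $\nu(\Lambda')=\nu(\Sigma)$, and $\Lambda'$ is spanned by $\Sigma$ together with $n-1-s$ of the $\x_i$. Apply \eqref{eq:thicken} for each choice of these indices. It follows that the $\Lambda'$ with a given $\Sigma$ contribute
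\[
\ll\nu(\Sigma)^{s+1}\nu(\Lambda)^{n-1-s}.
\]
This settles the case $s=0$. For each $s\ge1$ it suffices to prove
\begin{equation}\label{eq:Sigmasum}
\sum_\Sigma\nu(\Sigma)^{s+1}\ll\nu(\Lambda)^s\log T,
\end{equation}
where $\Sigma\subset\Lambda$ has rank $s$, is spanned by short vectors, and does not contain $\z$.

If this sum is nonempty, then $\z$ is short. Let $\Xi\subseteq\Lambda$ be the lattice of rank $s+1$ spanned by $\Sigma$ and $\z$. For fixed $\Xi$, each $\Sigma$ is the kernel of a primitive vector $\mathbf a\in\Xi^*$, and $\det\Sigma=\|\mathbf a\|\det\Xi$. Since $\langle\mathbf a,\z\rangle$ is a nonzero integer, and since $\det\Xi\ge1$ and $\det\Sigma\le H^s$, we have
\[
H^{-1}\le\|\z\|^{-1}\le\|\mathbf a\|\le H^s.
\]
All successive minima of $\Xi^*$ are $O(\|\z\|^{-1})$. Hence for $Z\ge\|\z\|^{-1}$ there are $O(Z^{s+1}\det\Xi)$ vectors $\mathbf a$ of length at most $Z$. Using \eqref{eq:count} for $\Sigma$ and $\Xi$, and summing over dyadic ranges of $\|\mathbf a\|$, we find that the $\Sigma$ with a given $\Xi$ contribute
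\[
\ll\Big(\frac{H^s}{\det\Xi}\Big)^{s+1}\sum_{\mathbf a}\|\mathbf a\|^{-s-1}
\ll\Big(\frac{H^{s+1}}{\det\Xi}\Big)^{s}\log T\ll\nu(\Xi)^s\log T.
\]
Each $\Xi$ is spanned by $\Z\z$ and $s$ short vectors. So \eqref{eq:thicken} gives $\sum_\Xi\nu(\Xi)^s\ll\nu(\Lambda)^s$, which proves \eqref{eq:Sigmasum}.
\end{proof}

\begin{proposition}\label{prop:fibre}
Let $\Lambda$ be primitive of rank $n\ge1$, let $\E_1,\dots,\E_n$ have diameter at most $H$, and let $c\ge1$. Let $F_c(\Lambda)$ count the pairs $(A,S)$ such that
\begin{enumerate}
\item the columns $\x_1,\dots,\x_n$ of $A$ form a $\Z$-basis of $\Lambda$, with $\x_i\in\E_i$;
\item $S$ is a symmetric integer $n\times n$ matrix, and every column of $AS$ has length at most $cH$.
\end{enumerate}
Then $F_c(\Lambda)\ll_c\nu(\Lambda)^n(\log T)^{n-1}$, uniformly in the sets $\E_i$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=1$ there are at most two choices of $A$ and $O_c(\nu(\Lambda))$ choices of $S$.

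Let $n\ge2$ and fix a shortest nonzero $\z\in\Lambda$. In any basis, some coordinate of $\z$ is nonzero. After permuting indices, at the cost of a factor $n$, we may restrict to bases for which the last coordinate is nonzero. Then $A'=(\x_1\ \cdots\ \x_{n-1})$ is a basis of a lattice $\Lambda'$ in the family $\mathcal L$ of Lemma~\ref{lem:corank}. Given $A'$, the vector $\x_n$ lies in one of two cosets of $\Lambda'$, so it has at most $2\nu(\Lambda')$ possible values.

Now fix $A$. The last column of $AS$ has $O_c(\nu(\Lambda))$ possible values, and it determines the last row and column of $S$. Two admissible matrices $S$ with the same last row and column differ by a symmetric matrix $S'$ of size $n-1$, bordered by zeros. The columns of $A'S'$ then have length at most $2cH$. Therefore
\[
F_c(\Lambda)\ll_c\nu(\Lambda)\sum_{\Lambda'\in\mathcal L}\nu(\Lambda')F_{2c}(\Lambda')
\ll_c\nu(\Lambda)(\log T)^{n-2}\sum_{\Lambda'\in\mathcal L}\nu(\Lambda')^n,
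\]
and Lemma~\ref{lem:corank} completes the induction.
\end{proof}

\subsection{Counting isotropic tuples}
For finite sets $\E_1,\dots,\E_m\subset\Z^{2m}$, let $I(\E_1,\dots,\E_m)$ be the number of isotropic tuples in $\E_1\times\dots\times\E_m$. The following observation is from the proof of \cite[Proposition~3.3]{W}.

\begin{lemma}\label{lem:translate}
Replacing any one $\E_j$ by $\E_j-\E_j$ does not decrease $I(\E_1,\dots,\E_m)$.
\end{lemma}

\begin{proof}
Once the other vectors are fixed, the admissible $\x_j$ are the elements of $\E_j$ in a certain subgroup. If there are any, subtract one of them from all of them.
\end{proof}

\begin{lemma}\label{lem:extra}
For $n\ge1$, there are $O_n(T^{n(n+1)}\log T)$ isotropic $(n+1)$-tuples of vectors in $\Z^{2n}$ of size $O(T)$.
\end{lemma}

\begin{proof}
A nonzero tuple spans an isotropic lattice $\Sigma$ of some rank $1\le s\le n$, with $\det\Sigma\ll T^s$. By \eqref{eq:count}, each $\Sigma$ arises from $O((T^s/\det\Sigma)^{n+1})$ tuples. By \eqref{eq:FMT}, the range $Z/2<\det\Sigma\le Z$ contributes
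\[
\ll T^{s(n+1)}Z^{n-s}\ll T^{s(2n+1-s)}\le T^{n(n+1)}.
\]
There are $O(\log T)$ such ranges.
\end{proof}

\begin{proposition}\label{prop:tuples}
Let $m\ge2$ and $\mathbf k_1,\dots,\mathbf k_m\in\R^{2m}$, and put $R=1+|\mathbf k_1|/T$. If $\E_j$ consists of integer vectors within $O(T)$ of $\mathbf k_j$, then
\[
I(\E_1,\dots,\E_m)\ll T^{m^2+1}(1+T/R)^{m-1}\log T.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:translate} we may assume that $\mathbf k_j=\mathbf 0$ for $j\ge2$. Put $\ell(\x)=\omega(\mathbf k_1,\x)/|\mathbf k_1|$; if $\mathbf k_1=\mathbf 0$, let $\ell$ be the first coordinate. The coefficients of $\ell$ have size at most $1$, and one of them, say the $i$-th, is $\pm1$. Let $i'=i\pm m$ be the index paired with $i$ by $\omega$.

For $j\ge2$, the relation $\omega(\x_1,\x_j)=0$ gives $\omega(\mathbf k_1,\x_j)\ll T^2$. Since also $\ell(\x_j)\ll T$, we obtain $\ell(\x_j)\ll T/R$. We discard the elements of $\E_j$ that violate this bound.

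Partition each $\E_j$ according to the $i'$-th coordinate of $\x$ and the integer $\lfloor2\ell(\x)\rfloor$. There are $O(T^2)$ classes for $j=1$, and $O(T(1+T/R))$ classes for each $j\ge2$. The difference set of every class lies in
\[
\E=\{\x\in\Z^{2m}:|\x|\ll T,\ x_{i'}=0,\ |\ell(\x)|<1/2\}.
\]
Lemma~\ref{lem:translate} now gives
\[
I(\E_1,\dots,\E_m)\ll T^{m+1}(1+T/R)^{m-1}I(\E,\dots,\E).
\]
Delete the coordinates $i$ and $i'$. This map is injective on $\E$, because $|\ell(\x)|<1/2$ determines $x_i$ from the other coordinates. It preserves the symplectic pairing on $\E$, because $x_{i'}=0$. So Lemma~\ref{lem:extra} with $n=m-1$ yields $I(\E,\dots,\E)\ll T^{m(m-1)}\log T$.
\end{proof}

\section{The upper bound for distant boxes}\label{sec:far}

\begin{proof}[Proof of Theorem~\ref{thm:far} for $m\ge2$]
Multiplying on the right by an element of $\mathcal W$, we may suppose that the first column of $\K$ contains an entry of size $|\K|$. Let $\E_j$ be the range of the $j$-th column in $\B_\K(T)$, and let $\E_j^+$ be the set of integer vectors within distance $H$ of $\E_j$.

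For each $A$ that extends to some $(A\ \ B)\in\Gamma\cap\B_\K(T)$, fix one such $B$. By \eqref{eq:complete}, every extension in the cube has the form $(A\ \ B+AS)$, where the columns of $AS$ are short. Proposition~\ref{prop:fibre} therefore gives
\[
N_m(\B_\K(T))\le\sum_\Lambda F_1(\Lambda)\ll(\log T)^{m-1}\sum_\Lambda\nu(\Lambda)^m,
\]
where $\Lambda$ runs over the primitive isotropic lattices having a basis in $\E_1\times\dots\times\E_m$. By the first part of Lemma~\ref{lem:thicken} with $\Sigma=\{\mathbf 0\}$, the last sum is $O(I(\E_1^+,\dots,\E_m^+))$. Now apply Proposition~\ref{prop:tuples}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:far} for $m=1$]
Fix $U_0\in\Gamma\cap\B_\K(T)$ and write the other matrices in this set as $U_0+M$, with $|M|\le2T$. We first find a nonzero integral linear form $h$ such that $h(M)\ll TR^{-1/4}$ for all these $M$.

If $R\le3$, any coordinate will do. Otherwise $|U_0|\asymp RT$. Write
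\[
\det(U_0+M)=1+|U_0|\,\ell(M)+\det M,
\]
where $\ell$ is a linear form whose largest coefficient is $\pm1$. Then $\ell(M)\ll T/R$. Dirichlet's theorem, applied to the other three coefficients, gives an integer $1\le q\le R^{3/4}$ and a nonzero integral form $h$ such that $h-q\ell$ has coefficients $O(R^{-1/4})$. Hence $h(M)\ll qT/R+TR^{-1/4}\ll TR^{-1/4}$.

Thus $M$ lies on one of $O(1+TR^{-1/4})$ rational hyperplanes. On each of them we eliminate one entry, so that $\det(U_0+M)=1$ becomes a quadratic equation in three variables. Its quadratic part is the restriction of a form of rank $4$ to a hyperplane, so it has rank at least $2$. It is irreducible because $\SL_2(\R)$ contains no affine plane. Indeed, if $U+V\subset\SL_2(\R)$ with $V$ a vector space, then $U^{-1}V$ consists of nilpotent matrices, which forces $\dim V\le1$. By Lemma~\ref{lem:BG}, each hyperplane contributes $O(T^{1+\ve})$.
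\end{proof}

We now give the example promised in the introduction, using Theorem~\ref{thm:main} for $m-1$. Let $m\ge2$, put the first and $(m+1)$-th coordinates at the two ends, and let $\Omega'$ be the analogue of $\Omega$ on the remaining ones. The matrices
\[
\begin{pmatrix}1&\mathbf v^t\Omega'&t\\0&g&g\mathbf v\\0&0&1\end{pmatrix},
\qquad g\in\Sp_{m-1}(\Z),\quad\mathbf v\in\Z^{2m-2},\quad t\in\Z,
\]
lie in $\Gamma$. There are $\gg T^{m(m-1)}$ choices of $g$ with $|g|\le T$. Each has at most $m-1$ singular values greater than $1$, so the symmetric convex body $|\mathbf v|,|g\mathbf v|\le T$ has volume $\gg T^{m-1}$. It therefore contains $\gg T^{m-1}$ integer points. Letting $t$ range over an arbitrarily distant interval of length $2T$ gives $\gg T^{m^2}$ matrices in one cube.

\section{The limiting measure}

\subsection{Comparison with Haar measure}
Scaling $C$ in \eqref{eq:sigma} shows that $\sigma(t\B)=t^d\sigma(\B)$ for $t>0$. The definition also shows that $\sigma$ is invariant under transposition. Let $\B^+$ and $\B^-$ be obtained from a box $\B$ by moving every face a distance $1$ outwards and inwards respectively; $\B^-$ may be empty.

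\begin{lemma}\label{lem:compare}
The measure $\sigma$ is locally finite and invariant under left and right multiplication by $G$. For every box,
\[
\sigma(\B^-)\le\mu(G\cap\B)\le\sigma(\B^+).
\]
\end{lemma}

\begin{proof}
In Cartan coordinates put $r_i=2\sinh t_i$ and
\[
\Theta(U)=k\diag(r_1,\dots,r_m,0,\dots,0)\,k'.
\]
This equals $U\varphi(U^tU)$ with $\varphi(x)=\max(0,1-1/x)$, so it is well defined. The singular values of $U-\Theta(U)$ are the $e^{-t_i}$, whence $|U-\Theta(U)|\le1$. The inequalities will therefore follow once we show that $\widetilde\sigma=\Theta_*\mu$ equals $\sigma$.

Since $\sinh(a-b)\sinh(a+b)=\sinh^2a-\sinh^2b$, the measure \eqref{eq:cartan} is a multiple of
\[
\prod_{i<j}(r_i^2-r_j^2)\prod_ir_i\,dr\,dk\,dk'.
\]
So $\widetilde\sigma$ is locally finite and homogeneous of degree $d$. As $\Theta$ moves matrices by a bounded amount, it follows that
\begin{equation}\label{eq:limit}
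\lim_{t\to\infty}t^{-d}\int_Gf(U/t)\,d\mu(U)=\int f\,d\widetilde\sigma
\end{equation}
for all continuous $f$ of compact support. In particular $\widetilde\sigma$ inherits the invariance of $\mu$.

Suppose that the upper left block is invertible on the support of $f$. Computing the limit \eqref{eq:limit} in the coordinates \eqref{eq:cell}, with $C$ replaced by $tC$, gives $\int f\,d\sigma$. Finally, the matrices with singular upper left block are null for $\sigma$ by definition. They are null for $\widetilde\sigma$ because the upper left blocks of $k$ and $k'$ are invertible almost everywhere. Hence $\widetilde\sigma=\sigma$.
\end{proof}

\subsection{The measure of a box}

\begin{lemma}\label{lem:centre}
If $\B^0$ is the translate of the box $\B$ centred at the origin, then $\sigma(\B)\le\sigma(\B^0)$.
\end{lemma}

\begin{proof}
Write $\B=\B_1\times\B_2$, separating the first and the last $m$ columns. We have $X(S,C,S')=(A\ \ AS')$, where $A=\binom{C}{SC}$. For fixed $S$ and invertible $C$, the set $\mathcal P=\{S':AS'\in\B_2\}$ is compact and convex, and
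\[
\tfrac12(\mathcal P-\mathcal P)\subseteq\{S':AS'\in\B_2^0\}.
\]
The left side has volume at least $\vol\mathcal P$, by the Brunn--Minkowski inequality. Hence $\sigma(\B_1\times\B_2)\le\sigma(\B_1\times\B_2^0)$. Right multiplication by $\Omega$ preserves $\sigma$ and exchanges the two groups of columns up to sign, so the same argument centres $\B_1$.
\end{proof}

Let $\sigma^\flat$ be the part of the integral \eqref{eq:sigma} with $|S|,|S'|\le c_0$. For $\sigma$-almost every matrix, the column space and the row space are Lagrangian. By Section~\ref{sec:symp} and the invariance of $\sigma$,
\begin{equation}\label{eq:charts}
\sigma(\B)\le\sum_{w,w'\in\mathcal W}\sigma^\flat(w\B w').
\end{equation}

\begin{lemma}\label{lem:decay}
We have $\sigma(\B_\K(1))\ll(1+|\K|)^{-(2m-1)}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:centre} and \eqref{eq:charts}, it suffices to bound $\sigma^\flat(\B_\K(1))$ for $|\K|\ge2$. In the domain of integration $C$ lies in a cube of side $2$, and its singular values $s_1\ge\dots\ge s_m$ satisfy $s_1\asymp|\K|$.

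Fix $C$ and conjugate $S$ by the orthogonal matrix of left singular vectors of $C$. The conjugate $\widetilde S$ is bounded, and the condition on $SC$ confines each $\widetilde S_{ij}s_j$ to an interval of bounded length. Using the first column and the diagonal of $\widetilde S$, we see that $S$ ranges over a set of volume
\[
\ll s_1^{-m}\prod_{i\ge2}\min(1,s_i^{-1}).
\]
The same bound holds for $S'$. The product of these two volumes and $|\det C|=s_1\cdots s_m$ is $O(s_1^{1-2m})$.
\end{proof}

By homogeneity, Lemmas~\ref{lem:centre} and~\ref{lem:decay} prove \eqref{eq:mainterm}. We also need to bound the measure near an intersection of faces. Call $m$ positions $(i_k,j_k)$ in a $2m\times2m$ matrix \emph{separated} if they lie in distinct rows or lie in distinct columns.

\begin{lemma}\label{lem:faces}
Let $\lambda_1,\dots,\lambda_m\ge1$. Suppose that all sides of $\B$ are $O(T)$, and that its sides at separated positions $(i_k,j_k)$ are $O(T/\lambda_k)$ for $1\le k\le m$. Then
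\[
\sigma(\B)\ll T^d(\lambda_1\cdots\lambda_m)^{-1+\ve}.
\]
\end{lemma}

\begin{proof}
We may assume that $T=1$, that $\B$ is centred, and that the $j_k$ are distinct. By \eqref{eq:charts} it suffices to treat $\sigma^\flat$. Put $\theta=1-\ve$, which we may take in $(0,1)$.

The $(i,j)$ entry of $X(S,C,S')$ is $\mathbf p_iC\mathbf q_j$, where $\mathbf p_i$ is the $i$-th row of $\binom{I_m}{S}$ and $\mathbf q_j$ is the $j$-th column of $(I_m\ \ S')$. Fix $S,S'$ and write $Q=(\mathbf q_{j_1}\ \cdots\ \mathbf q_{j_m})=OV$, with $O$ orthogonal and $V$ upper triangular. The columns of $CO$ are bounded. Given its first $k-1$ columns, the condition $\mathbf p_{i_k}C\mathbf q_{j_k}\ll1/\lambda_k$ confines the $k$-th to a slab of width $O((\lambda_k|V_{kk}|\,\|\mathbf p_{i_k}\|)^{-1})$. So the integral over $C$ is
\[
\ll\min\Big(1,\ |\det Q|^{-1}\prod_k\lambda_k^{-1}\|\mathbf p_{i_k}\|^{-1}\Big)
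\le|\det Q|^{-\theta}\prod_k\lambda_k^{-\theta}\|\mathbf p_{i_k}\|^{-\theta}.
\]
It remains to integrate over $|S|,|S'|\le c_0$. Each $\mathbf p_i$ is either a unit vector or a vector of $m$ distinct coordinates of $S$. Hence $\|\mathbf p_i\|^{-m\theta}$ is integrable, and H\"older's inequality handles the integral over $S$.

Up to sign, $\det Q$ is a minor of $S'$, possibly empty, with row set $\mathcal I$ and column set $\mathcal J$. Choose a bijection $\tau:\mathcal I\to\mathcal J$ fixing $\mathcal I\cap\mathcal J$ pointwise. The variables $S'_{i,\tau(i)}$ are distinct, and each occurs exactly once in the submatrix. So the minor has degree one in each of them, and their product has coefficient $\pm1$. Integrating over them in turn, by means of
\[
\int_{-c_0}^{c_0}|au+b|^{-\theta}du\ll_\theta|a|^{-\theta},
\]
gives a bound independent of the other entries of $S'$.
\end{proof}

In particular, if $\B$ has sides at most $2T$, then $\B^+\setminus\B^-$ is covered by $O(1)$ boxes with one bounded side. Lemmas~\ref{lem:compare} and~\ref{lem:faces} therefore give
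\begin{equation}\label{eq:musigma}
\mu(G\cap\B)=\sigma(\B)+O(T^{d-1+\ve}).
\end{equation}

\section{The uniform asymptotic formula}

Throughout this section $R=1+|\K|/T$.

\subsection{Counting with smooth weights}
Let $\lambda=(\lambda_{ij})$ be a $2m\times2m$ array of real numbers $\lambda_{ij}\ge1$. Let $\Pi(\lambda)$ be the largest product of its entries over $m$ separated positions. We say that a smooth function $f$ of a real matrix has \emph{type} $\lambda$ if it is supported in $\B_\K(2T)$ and
\[
\partial^{\alpha}f\ll_\alpha\prod_{i,j}(\lambda_{ij}/T)^{\alpha_{ij}}
\]
for every multi-index $\alpha$.

\begin{proposition}\label{prop:smooth}
If $R\le T$ and $f$ has type $\lambda$, then
\[
\sum_{\gamma\in\Gamma}f(\gamma)=\int_Gf\,d\mu+O\big(T^{d-(m+1)/2+\ve}R^{m(2m+1)}\Pi(\lambda)^{2m+1}\big).
\]
\end{proposition}

\begin{proof}
Fix an integer $n\ge8m^2/\ve$ and put $\eta=cT^{-\ve}$, where $c>0$ is sufficiently small in terms of $m$ and $n$. The Lie algebra of $G$ consists of the matrices $W\Omega$ with $W$ symmetric. Let $\rho_i=\max_j\lambda_{ij}$ and
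\[
\mathcal Y=\Big\{W\Omega:\ W=W^t,\ |W_{ik}|\le\frac{\eta}{R\max(\rho_i,\rho_k)}\text{ for all }i,k\Big\}.
\]
If $\rho_{(1)}\ge\dots\ge\rho_{(2m)}$ are the $\rho_i$ in decreasing order, then
\[
\prod_{i\le k}\max(\rho_i,\rho_k)=\prod_{i=1}^{2m}\rho_{(i)}^{2m+1-i}\le\prod_{i=1}^m\rho_{(i)}^{2m+1}\le\Pi(\lambda)^{2m+1}.
\]
Consequently
\begin{equation}\label{eq:volY}
(\vol\mathcal Y)^{-1}\ll\Delta:=(R/\eta)^{m(2m+1)}\Pi(\lambda)^{2m+1}.
\end{equation}

Let $Y\in\mathcal Y$. Its $i$-th row has size at most $\eta/(R\rho_i)$, and $|V|\le2RT$ on the support of $f$. For such $V$ and $1\le k\le n$ we therefore have $(Y^kV)_{ij}\ll\eta^kT/\lambda_{ij}$. By the chain rule, the $n$-th derivative of $s\mapsto f(e^{sY}U)$ is $O(\eta^n)$, uniformly in $s$ and $U\in G$. Taking the $n$-th finite difference gives
\[
f(U)=\sum_{k=1}^n(-1)^{k-1}\binom nkf(e^{kY}U)+O(\eta^n).
\]
We average this over $Y\in\mathcal Y$. The exponential map is a diffeomorphism near $0$, so we obtain
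\[
f(U)=\int_G\phi(g)f(gU)\,d\mu(g)+O(\eta^n),
\]
where $\phi$ is real and supported in a small fixed neighbourhood of the identity. Moreover $\int\phi\,d\mu=1$ and $\|\phi\|_1\ll1$, while $\|\phi\|_2^2\ll\Delta$ by \eqref{eq:volY}.

The same construction on the right, using the column maxima of $\lambda$, gives a function $\phi'$ with the same properties. Combining the two,
\[
f(U)=\iint\phi(g)\phi'(h)f(gUh^{-1})\,d\mu(g)\,d\mu(h)+O(\eta^n).
\]
Both $f(U)$ and the double integral vanish unless $|U|\ll RT\le T^2$. So when we sum over $U\in\Gamma$, the errors add up to $O(\eta^nT^{8m^2})=O(1)$.

Put $\Psi(g\Gamma)=\sum_\gamma\phi(g\gamma)$, and define $\Psi'$ similarly. Both have mean $1$. Since the supports of $\phi$ and $\phi'$ inject into $G/\Gamma$, both have $L^2$ norm $O(\Delta^{1/2})$. Substituting $U=g\gamma h^{-1}$ and unfolding, we find that
\[
\sum_{\gamma\in\Gamma}f(\gamma)=\int_Gf(U)\int_{G/\Gamma}\Psi(Ux)\Psi'(x)\,dx\,d\mu(U)+O(1).
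\]
The inner integral equals $1+\langle\Psi-1,\pi(U)(\Psi'-1)\rangle$. By H\"older's inequality and Lemma~\ref{lem:Lp}, the second term contributes
\[
\ll_p\mu(G\cap\B_\K(2T))^{1-1/p}\Delta
\]
for any $p>2m$. The measure here is $O(T^d)$, by Lemma~\ref{lem:compare} and \eqref{eq:mainterm}. Since $d/(2m)=(m+1)/2$, the result follows on taking $p$ close to $2m$ and renaming $\ve$.
\end{proof}

\subsection{Removing the weights}

\begin{proposition}\label{prop:near}
Let $R\le T$ and $1\le P\le T$. For every box $\B\subseteq\B_\K(T)$,
\[
N_m(\B)=\sigma(\B)+O\big(T^{d+\ve}\big(P^{-1}+T^{-(m+1)/2}R^{m(2m+1)}P^{2m+1}\big)\big).
\]
\end{proposition}

\begin{proof}
We may assume that $P$ is a power of $2$. Fix a smooth nondecreasing function $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For each interval $[a,b]$ defining $\B$, and each $n\ge0$, put
\[
w_n(x)=\chi(2^n(x-a)/T)\,\chi(2^n(b-x)/T),\qquad\psi_n=w_n-w_{n-1},
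\]
with $w_{-1}=0$. The $\psi_n$ are nonnegative and sum to the indicator function of $(a,b)$. Also $\psi_n$ is supported within $2^{1-n}T$ of the endpoints.

Choosing one $\psi_{n_{ij}}$ for each entry and multiplying gives a function $f_\lambda\ge0$ of type $\lambda=(2^{n_{ij}})$. These functions sum to the indicator function of the interior of $\B$. Let
\[
f=\sum_{\Pi(\lambda)\le P}f_\lambda,
\]
a sum of $O((\log T)^{4m^2})$ terms.

Suppose that $U\in\B$ and $f(U)<1$. Then either $U$ lies on the boundary of $\B$, or $f_\lambda(U)>0$ for some $\lambda$ with $\Pi(\lambda)>P$. In both cases there are $m$ separated positions and powers of two $\lambda_1,\dots,\lambda_m\ge1$ with product $P$, such that the entry of $U$ at the $k$-th position is within $2T/\lambda_k$ of an endpoint of its interval. Such $U$ are therefore covered by $O((\log T)^m)$ boxes $\B'\subseteq\B$, each having sides at most $2T/\lambda_k$ at its $m$ chosen positions.

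For each $\B'$ take a product of bump functions that equals $1$ on $\B'$. We let the factor at the $k$-th position fall to $0$ over a distance $T/\lambda_k$, and the other factors over a distance $T$. This product has type $\lambda'$ for an array with $\Pi(\lambda')=P$. Since $T/\lambda_k\ge1$, Lemmas~\ref{lem:compare} and~\ref{lem:faces} show that its $\mu$-integral is $O(T^dP^{-1+\ve})$. The sum $g$ of these products thus satisfies
\[
f\le\mathbf 1_\B\le f+g,\qquad\int_Gg\,d\mu\ll T^{d+2\ve}P^{-1}.
\]
Apply Proposition~\ref{prop:smooth} to each term of $f$ and of $g$. This proves the required formula with $\mu(G\cap\B)$ in place of $\sigma(\B)$, and \eqref{eq:musigma} finishes the proof.
\end{proof}

When $R\ll1$, the choice $P=T^{1/4}$ gives the error term $O(T^{d-1/4+\ve})$ mentioned in the introduction.

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:max}}
We have already proved \eqref{eq:mainterm}. Let $\K$ be the centre of $\B$, so that $\B\subseteq\B_\K(T)$. Put
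\[
(\delta_0,R_0)=\begin{cases}(3/32,\ T^{3/(32(m-1))})&\text{if }m\ge2,\\(1/16,\ T^{1/4})&\text{if }m=1.\end{cases}
\]
As $\delta<\delta_0$, it suffices to prove that $N_m(\B)-\sigma(\B)\ll T^{d-\delta_0+\ve}$.

If $R>R_0$, then $N_m(\B)$ and $\sigma(\B)$ each satisfy this bound, by Theorem~\ref{thm:far} and \eqref{eq:mainterm} respectively.

If $R\le R_0$, we apply Proposition~\ref{prop:near} with $P=T^{\delta_0}$. We need
\[
R_0^{m(2m+1)}P^{2m+2}\le T^{(m+1)/2}.
\]
For $m=1$ this holds with equality. For $m\ge2$ it reads
\[
\frac3{32}\Big(\frac{m(2m+1)}{m-1}+2m+2\Big)\le\frac{m+1}2,
\]
which rearranges to $(m-2)(4m+5)\ge0$. This proves Theorem~\ref{thm:main}.

For Corollary~\ref{cor:max}, the upper bound follows from the theorem and the first inequality in \eqref{eq:mainterm}. The lower bound follows on taking $\K=\mathbf 0$. \qed

\end{document}
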